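# Homogenization of monotone Hamilton–Jacobi systems by folding onto the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Camilli–Ley–Loreti homogenization theorem for monotone systems of Hamilton–Jacobi equations. We subtract a test function from the oscillating solution and maximize over all points with the same fast variable. The result is a periodic subsolution of the cell problem, and its existence is exactly the viscosity inequality required of the limit. No corrector is constructed, and variables are doubled only once, in the ordinary comparison principle. The proof also works under weaker hypotheses than the original.

## 1. Introduction

### The theorem

Let $Q=\mathbb R^N\times(0,T)$, with points $z=(x,t)$. "Periodic" means $\mathbb Z^N$-periodic, and BUC means bounded and uniformly continuous. For $u=(u_1,\dots,u_m)$ and $\varepsilon>0$, consider

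$$
\partial_tu_i+H_i\Big(x,\frac x\varepsilon,u,Du_i\Big)=0\quad\text{in }Q,\qquad i=1,\dots,m. \tag{$E_\varepsilon$}
$$

Each $H_i(x,y,r,p)$ is periodic in $y$ and satisfies the following conditions.

- **(U)** For every $R$, $H_i$ is bounded and uniformly continuous on $\{|r|,|p|\le R\}$.
- **(C)** For every $R$, $H_i\to+\infty$ as $|p|\to\infty$, uniformly in $x$, $y$ and $|r|\le R$.
- **(M)** If $r_i-s_i=\max_j(r_j-s_j)\ge0$, then $H_i(x,y,r,p)\ge H_i(x,y,s,p)$.

For fixed $(i,x,r,p)$, the *cell problem at level $\lambda$* is

$$
H_i(x,y,r,p+Dv(y))=\lambda,\qquad y\in\mathbb R^N. \tag{1}
$$

We define

$$
\overline H_i(x,r,p)=\inf\{\lambda:\ (1)\text{ has a periodic Lipschitz viscosity subsolution}\}. \tag{2}
$$

The effective system is

$$
\partial_tu_i+\overline H_i(x,u,Du_i)=0\quad\text{in }Q,\qquad i=1,\dots,m. \tag{$E_0$}
$$

**Theorem.** *Assume (U), (C) and (M), and let $g\in BUC(\mathbb R^N;\mathbb R^m)$.*

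1. *For each $\varepsilon\ge0$, the system $(E_\varepsilon)$ has exactly one bounded continuous viscosity solution $u^\varepsilon$ on $\overline Q$ with $u^\varepsilon(\cdot,0)=g$. It belongs to $BUC(\overline Q)$.*
2. *As $\varepsilon\to0$, $u^\varepsilon\to u^0$ locally uniformly on $\mathbb R^N\times[0,T]$.*
3. *If (1) has a periodic Lipschitz viscosity solution (a corrector), then $\lambda=\overline H_i(x,r,p)$.*

Lions, Papanicolaou and Varadhan [9] showed that a continuous, periodic, coercive Hamiltonian has a corrector at exactly one level. Camilli, Ley and Loreti [1] take that level as their definition of $\overline H_i$. By part 3, our effective system is the same as theirs. The existence of correctors is not used anywhere below.

The theorem therefore contains the main result of [1], Theorem 5.2, together with its well-posedness statements. (We use the numbering of the arXiv version.) That paper makes two further assumptions, which we do not need:

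- the structure condition
$$|H_i(x,y,r,p)-H_i(x',y',r,p)|\le\omega\big((1+|p|)(|x-x'|+|y-y'|)\big);$$
- coercivity uniformly over all $r\in\mathbb R^m$.

### Previous proofs

The scalar theorem is due to [9]. Its standard proof is Evans's perturbed test function method [5, 6]; see also [11, Chapter 4]. The proof in [1] adapts that method to systems, as does the proof of Camilli and Marchi [2] for second-order systems. Wang and Zhao [12] treat a non-coercive variant. Mitake and Ni [10] use control formulas and an iteration to obtain the rate $O(\sqrt\varepsilon)$. They assume convexity in $p$ and Lipschitz dependence on $x$ and $r$, so their result does not contain the theorem above.

The simplest earlier route I know combines the scalar proof with Remark 5.3(2) of [1]: reduce to Lipschitz data, use compactness, and apply Evans's method. This route must still construct correctors. Since correctors are not smooth, it must also double variables a second time to insert them into a test function.

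### What is new

The present proof removes both of those steps. Given a test function $\phi$, we *fold* $u_i^\varepsilon-\phi$ onto the torus:

$$
v^\varepsilon(y)=\frac1\varepsilon\max\Big\{(u^\varepsilon_i-\phi)(x,t):\ \frac x\varepsilon\equiv y \pmod{\mathbb Z^N}\Big\},
$$

where the maximum is taken near the contact point. Directly from the definition of viscosity solution, $v^\varepsilon$ is a subsolution of (1) at level $-\phi_t+o(1)$. Then (2) gives $\phi_t+\overline H_i\le0$. For the opposite inequality we fold with a minimum, and need only the easy fact that supersolution levels lie below subsolution levels.

Working with (2) also shortens the remaining steps.

| Step | In [1] | Here |
|---|---|---|
| Construction of $\overline H$ | correctors, by vanishing discount | the infimum (2) |
| Continuity of $\overline H$ | doubling of variables | a subsolution also serves for nearby parameters |
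| Monotonicity of $\overline H$ | comparison for the discounted problem | immediate from (2) |
| Comparison for the systems | separate arguments for $\varepsilon>0$ and $\varepsilon=0$ | one lemma |
| Passage to the limit | corrector, doubling, three nested limits | one maximum, one limit |

To my knowledge, the folding argument (Lemma 4) is new. It can be viewed as the dual of Evans's construction. Formula (2) is a well-known description of the effective Hamiltonian, and taking suprema of translates of subsolutions is a familiar device.

Section 2 is standard material, proved here so that nothing depends on [1]. Comparison for systems goes back to [4, 8], and Perron's method to [7, 8]. The time shift in Lemma 2 appears, for example, in [10]. The approximation of the initial data is as in [1].

## 2. Comparison and existence

### Conventions

Inequalities between vectors are componentwise. A scalar added to a vector is added to each component. We write $\|\cdot\|$ for the supremum norm over all points and components.

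A $C^1$ function $\phi$ is an *upper test* for a scalar function $w$ at $z$ if $w-\phi$ has a local maximum at $z$. It is a *lower test* if $w-\phi$ has a local minimum there. An upper semicontinuous (u.s.c.) function $u$ is a *subsolution* of

$$
\partial_tu_i+G_i(x,u,Du_i)=0\quad\text{in }Q,\qquad i=1,\dots,m, \tag{3}
$$

if $\phi_t(z)+G_i(x,u(z),D\phi(z))\le0$ for every $i$ and every upper test $\phi$ for $u_i$ at a point $z\in Q$. Supersolutions are defined symmetrically, and a solution is both.

As usual, the extrema may be assumed strict, and uniform limits of solutions are solutions [3]. We also use the following elementary criterion.

**(L)** *Let $w$ be bounded and u.s.c. on a convex open set. If the full gradient of every upper test has norm at most $L$ at the contact point, then $w$ is $L$-Lipschitz.*

To see this, take $L'>L$ and a ball $B(z_0,2\rho)$ in the set. Choose $\theta\in C^1([0,2\rho))$ with $\theta'\ge L'$, with $\theta(s)=L's$ for $s\le\rho$, and with $\theta\to\infty$ at $2\rho$. The maximum of $w-\theta(|\cdot-z_0|)$ can only be attained at $z_0$. Hence $w(z)-w(z_0)\le L'|z-z_0|$ on $B(z_0,\rho)$, and (L) follows along segments.

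Call $G$ *admissible* if it satisfies (U) and (M). For example, $G_i=H_i(x,x/\varepsilon,r,p)$ is admissible. Two special cases of (M) will be useful:

- **(M1)** $G_i(x,r+c,p)$ is nondecreasing in $c\in\mathbb R$.
- **(M2)** If $r\le s$ and $r_i=s_i$, then $G_i(x,s,p)\le G_i(x,r,p)$.

**Lemma 1 (comparison).** *Let $G$ be admissible. Let $u$ be a subsolution and $v$ a supersolution of (3), both bounded and continuous on $\overline Q$, and suppose one of them is Lipschitz. If $c\ge0$ and $u\le v+c$ at $t=0$, then $u\le v+c$ on $\overline Q$.*

*In particular, if both are solutions, then*

$$
\|u-v\|\le\|u(\cdot,0)-v(\cdot,0)\|. \tag{4}
$$

*Proof.* By (M1), $v+c$ is a supersolution, so we may take $c=0$. Let $L$ be the Lipschitz constant and put $\langle x\rangle=(1+|x|^2)^{1/2}$.

Suppose $u\le v$ fails. Then we can fix $\eta>0$ such that, for all small $\beta\in(0,1)$, the function

$$
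u_i(z)-v_i(z')-\frac{|z-z'|^2}{2\alpha}-\beta\langle x\rangle-\frac{\eta}{T-t}
$$

takes a positive value $\sigma$ at some point with $z=z'$. For $\alpha>0$, let $(i,z_\alpha,z'_\alpha)$ maximize this function over all indices and all $z,z'\in\overline Q$ with $t<T$.

The maximum is at least $\sigma$. So, for fixed $\beta$, the points $z_\alpha$ stay in a compact subset of $\mathbb R^N\times[0,T)$, and $z_\alpha-z'_\alpha\to0$ as $\alpha\to0$. Along a subsequence, $i$ is constant and $z_\alpha,z'_\alpha\to\hat z$. Maximality in the index gives

$$
u_i(\hat z)-v_i(\hat z)=\max_j\big(u_j(\hat z)-v_j(\hat z)\big)\ge\sigma>0. \tag{5}
$$

Thus $\hat z\in Q$, and both viscosity inequalities apply for small $\alpha$. Subtracting them, with $p_\alpha=(x_\alpha-x'_\alpha)/\alpha$, gives

$$
\frac\eta{T^2}\le G_i\big(x'_\alpha,v(z'_\alpha),p_\alpha\big)-G_i\Big(x_\alpha,u(z_\alpha),p_\alpha+\beta\frac{x_\alpha}{\langle x_\alpha\rangle}\Big).
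$$

One of these two gradients comes from a test for an $L$-Lipschitz function, so $|p_\alpha|\le L+1$. Pass to a limit point $p$ of $p_\alpha$. By (5) and (M),

$$
\frac\eta{T^2}\le G_i\big(\hat x,u(\hat z),p\big)-G_i\Big(\hat x,u(\hat z),p+\beta\frac{\hat x}{\langle\hat x\rangle}\Big).
$$

By (U), the right side tends to $0$ as $\beta\to0$. This is a contradiction. ∎

**Lemma 2 (existence).** *Let $g\in C^1$ be bounded with bounded gradient. For $\varepsilon>0$, the system $(E_\varepsilon)$ has a solution with initial value $g$ whose supremum norm and Lipschitz constant are bounded independently of $\varepsilon$.*

*Proof.* Put $G_i(x,r,p)=H_i(x,x/\varepsilon,r,p)$ and $A=\sup_{i,x,y}|H_i(x,y,g(x),Dg_i(x))|$. By (M1), $g^-=g-At$ is a subsolution and $g^+=g+At$ is a supersolution.

Let $\mathcal S$ be the set of subsolutions $w$ on $Q$ with $g^-\le w\le g^+$. Let $u_i$ be the u.s.c. envelope of $\sup_{w\in\mathcal S}w_i$.

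*Step 1: $u\in\mathcal S$.* Clearly $g^-\le u\le g^+$. Let $u_i-\phi$ have a strict local maximum at $z$. Choose $w^n\in\mathcal S$ and $\zeta_n\to z$ with $w^n_i(\zeta_n)\to u_i(z)$. Let $z_n$ maximize $w_i^n-\phi$ on a fixed small closed ball about $z$. Strictness gives $z_n\to z$ and $w^n_i(z_n)\to u_i(z)$.

Along a subsequence $w^n(z_n)\to r$, where $r\le u(z)$ and $r_i=u_i(z)$. By (M2), at $z$ we have

$$
\phi_t+G_i(x,u,D\phi)\le\phi_t+G_i(x,r,D\phi)\le0 .
$$

*Step 2: $u$ is Lipschitz.* For $0<h<T$, put $w=g^-$ for $t\le h$, and $w(x,t)=u(x,t-h)-Ah$ for $t>h$. Then

$$
g^-\le w\le g^-+2A\max(t-h,0)\le g^+ ,
$$

so $w$ is u.s.c., including at $t=h$. For $t>h$ it is a subsolution by (M1). At a point with $t\le h$ we have $w=g^-$, and any upper test for $w_i$ is one for $g_i^-$. Thus $w\in\mathcal S$. Hence $w\le u$, which gives $u(x,t+h)\ge u(x,t)-Ah$.

It follows that every upper test $\phi$ for $u_i$ satisfies

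$$
-A\le\phi_t\le-G_i(x,u,D\phi)
$$

at the contact point. Since $\|u\|\le\|g\|+AT$, condition (C) bounds $|D\phi|$, and then (U) bounds $|\phi_t|$. Both bounds are independent of $\varepsilon$. By (L), $u$ is Lipschitz uniformly in $\varepsilon$. It extends to $\overline Q$, with $u(\cdot,0)=g$.

*Step 3: $u$ is a supersolution.* Suppose not. Then some $u_i$ has a lower test $\phi$ at a point $z_0$, with $\phi(z_0)=u_i(z_0)$ and $\phi_t+G_i(x,u,D\phi)<0$ at $z_0$. We have $u_i(z_0)<g_i^+(z_0)$. Otherwise $\phi$ would be a lower test for $g_i^+$, and (M2) would contradict the fact that $g^+$ is a supersolution.

Put $\psi=\phi+\rho^2-2|z-z_0|^2$. Obtain $w$ from $u$ by replacing $u_i$ with $\max(u_i,\psi)$ in $B(z_0,\rho)$. For small $\rho$, we have $w=u$ near the boundary of this ball. By continuity, we also have $w\le g^+$ and $\psi_t+G_i(x,w,D\psi)<0$ inside it.

Where $w_j=u_j$, an upper test for $w_j$ is one for $u_j$, and (M2) gives the subsolution inequality. Where $w_j\ne u_j$, we have $j=i$ and $w_i=\psi$ nearby. So $w\in\mathcal S$, although $w_i(z_0)>u_i(z_0)$. This is a contradiction. ∎

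## 3. The effective Hamiltonian

**Lemma 3.**

*(a) If (1) has a periodic Lipschitz supersolution $w$ at level $\mu$, then $\mu\le\overline H_i(x,r,p)$.*

*(b) $\overline H$ is admissible.*

*Proof.* (a) Let $v$ be a periodic Lipschitz subsolution at level $\lambda$. Then $v(y)-\lambda t$ is a subsolution, and $w(y)-\mu t$ a supersolution, of the scalar equation

$$
\partial_tV+H_i(x,y,r,p+D_yV)=0
$$

in the variables $(y,t)$. Lemma 1 with $c=\|v-w\|$ gives $(\mu-\lambda)T\le2\|v-w\|$ for every $T>0$. Hence $\mu\le\lambda$. Now take the infimum over $\lambda$.

(b) Using the zero function in (2) and in (a) gives

$$
\min_yH_i(x,y,r,p)\le\overline H_i(x,r,p)\le\max_yH_i(x,y,r,p).
$$

So $|\overline H_i|$ is bounded by some $A_R$ on $\{|r|,|p|\le R\}$.

If $r$ and $s$ are as in (M), every subsolution of (1) for $r$ is a subsolution for $s$ at the same level. Hence $\overline H$ satisfies (M).

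Finally, let $|r|,|p|,|r'|,|p'|\le R$. In (2) it suffices to consider levels $\lambda\le A_R+1$. Let $v$ be a subsolution for $(x,r,p)$ at such a level. By (C), the gradients of its upper tests at contact points are bounded by a constant $K_R$. Let $\omega$ be a modulus of continuity of $H_i$ on $\{|r|,|p|\le R+K_R\}$, and put $d=|x-x'|+|r-r'|+|p-p'|$.

The same $v$ is then a subsolution for $(x',r',p')$ at level $\lambda+\omega(d)$. Taking the infimum and exchanging the two points gives

$$
|\overline H_i(x,r,p)-\overline H_i(x',r',p')|\le\omega(d).
$$

So $\overline H$ satisfies (U). ∎

## 4. Folding

**Lemma 4.** *Along a sequence $\varepsilon\to0$, let $u^\varepsilon$ be solutions of $(E_\varepsilon)$ that have a common Lipschitz constant and converge locally uniformly to $u$. Then $u$ solves $(E_0)$.*

*Proof.* Let $\phi\in C^1$, and let $B\subset Q$ be a closed ball whose centre $z_0=(x_0,t_0)$ is the only maximum point of $u_i-\phi$ on $B$. The functions $f^\varepsilon=u_i^\varepsilon-\phi$ have a common Lipschitz constant $K$ on $B$. For small $\varepsilon$, define the periodic function

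$$
v^\varepsilon(y)=\frac1\varepsilon\max\Big\{f^\varepsilon(x,t):\ (x,t)\in B,\ \ \frac x\varepsilon\in y+\mathbb Z^N\Big\}. \tag{6}
$$

*Step 1: the maximizers tend to $z_0$, uniformly in $y$.* For every $y$, the compact set in (6) contains a point within $\varepsilon\sqrt N$ of $z_0$. So every maximizer $z$ satisfies

$$
f^\varepsilon(z)\ge f^\varepsilon(z_0)-K\varepsilon\sqrt N .
$$

The claim follows because $f^\varepsilon$ converges uniformly on $B$ to a function whose only maximum point is $z_0$.

*Step 2: $v^\varepsilon$ is $K$-Lipschitz for small $\varepsilon$.* Let $(x,t)$ be a maximizer for $y$, and let $|y'-y|\le1$. By Step 1, the point $(x+\varepsilon(y'-y),t)$ lies in $B$, so it is a competitor for $y'$. Hence $v^\varepsilon(y')\ge v^\varepsilon(y)-K|y'-y|$.

*Step 3: $v^\varepsilon$ is a subsolution of the cell problem.* Let $\chi$ be an upper test for $v^\varepsilon$ at $y$. Let $z_1=(x_1,t_1)$ be a maximizer for $y$, and write $x_1/\varepsilon=y+k$ with $k\in\mathbb Z^N$. For $(x,t)$ near $z_1$,

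$$
f^\varepsilon(x,t)-\varepsilon\chi\Big(\frac x\varepsilon-k\Big)\ \le\ \varepsilon\,(v^\varepsilon-\chi)\Big(\frac x\varepsilon-k\Big)\ \le\ \varepsilon\,(v^\varepsilon-\chi)(y),
$$

with equality at $z_1$. So $\phi+\varepsilon\chi(x/\varepsilon-k)$ is an upper test for $u_i^\varepsilon$ at $z_1$. By $(E_\varepsilon)$ and periodicity,

$$
\phi_t(z_1)+H_i\big(x_1,y,u^\varepsilon(z_1),D\phi(z_1)+D\chi(y)\big)\le0 .
$$

Step 2 gives $|D\chi(y)|\le K$. Step 1 gives $z_1\to z_0$ and $u^\varepsilon(z_1)\to u(z_0)$, uniformly in $y$. Therefore, by (U),

$$
H_i\big(x_0,y,u(z_0),D\phi(z_0)+D\chi(y)\big)\le-\phi_t(z_0)+\delta_\varepsilon ,
$$

where $\delta_\varepsilon\to0$ and $\delta_\varepsilon$ does not depend on $y$ or $\chi$.

Thus $v^\varepsilon$ is a periodic Lipschitz subsolution of (1), with parameters $(x_0,u(z_0),D\phi(z_0))$, at level $-\phi_t(z_0)+\delta_\varepsilon$. Applying (2) and letting $\varepsilon\to0$ gives

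$$
\phi_t(z_0)+\overline H_i\big(x_0,u(z_0),D\phi(z_0)\big)\le0 .
$$

If instead $z_0$ is the only minimum point of $u_i-\phi$ on $B$, replace the maximum in (6) by a minimum. The same three steps, with lower tests, show that $v^\varepsilon$ is a periodic Lipschitz supersolution at level $-\phi_t(z_0)-\delta_\varepsilon$. Lemma 3(a) then gives

$$
\phi_t(z_0)+\overline H_i\big(x_0,u(z_0),D\phi(z_0)\big)\ge0 .
$$

So $u$ is a solution of $(E_0)$. ∎

## 5. Proof of the theorem

By Lemma 3(b), the estimate (4) applies to $(E_\varepsilon)$ for every $\varepsilon\ge0$.

**Smooth data.** Suppose first that $g\in C^1$ is bounded with bounded gradient, and let $u^\varepsilon$ be given by Lemma 2. By the Arzelà–Ascoli theorem, every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon$ converges locally uniformly on $\overline Q$. The limit is bounded and Lipschitz, has initial value $g$, and solves $(E_0)$ by Lemma 4. By (4) there is only one such function $u^0$. Hence the whole family converges to $u^0$.

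**General data.** Let $g\in BUC$, and choose mollifications $g^n\to g$ uniformly. For $\varepsilon\ge0$, let $u^{\varepsilon,n}$ be the Lipschitz solution just obtained with initial value $g^n$. By (4), the sequence $(u^{\varepsilon,n})_n$ is uniformly Cauchy. Its limit $u^\varepsilon$ is a BUC solution of $(E_\varepsilon)$ with initial value $g$.

Again by (4), every bounded continuous solution $w$ of $(E_\varepsilon)$ with initial value $g$ satisfies

$$
\|w-u^{\varepsilon,n}\|\le\|g-g^n\|.
$$

So $w=u^\varepsilon$, which proves part 1. The same bound and the smooth case give, for each compact $\mathcal K\subset\overline Q$ and each $i$,

$$
\limsup_{\varepsilon\to0}\ \sup_{\mathcal K}|u_i^\varepsilon-u_i^0|\le2\|g-g^n\| .
$$

Letting $n\to\infty$ proves part 2.

**Identification of $\overline H$.** A corrector at level $\lambda$ is a subsolution, so $\overline H_i\le\lambda$ by (2). It is also a supersolution, so $\lambda\le\overline H_i$ by Lemma 3(a). This proves part 3. ∎
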